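\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\sG}{\mathscr{G}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PU}{\operatorname{PU}}

\title[Trivial holonomy by matching ballast sequences]{Trivial Holonomy Near Higher-Order Fixed Points by Matching Ballast Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

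\begin{abstract}
Erickson proved that an automorphism of a Cartan geometry with suitable ``ensnaring'' isotropy forces the holonomy of a certain open region to be trivial. We give a short proof by writing down the developing map of that region: a point is sent to the unique element of the model group with which it shares a ballast sequence. The argument needs no topology on paths, no continuity of development, and no estimate on the derivatives of the automorphism. It also gives Erickson's global embedding theorem without its simple connectivity hypothesis, and hence his rigidity theorems for almost c-projective, almost quaternionic, and almost CR structures.
\end{abstract}

\maketitle

\section{Introduction}

The Ferrand--Obata theorem shows that a non-proper group of conformal transformations determines a Riemannian conformal manifold almost completely, and Frances~\cite{Frances2007} proved the same for regular parabolic geometries of real rank one. In higher rank, a single automorphism can still have strong consequences if it has a \emph{higher-order fixed point}, that is, if its isotropy lies in the unipotent radical of the parabolic subgroup. Such a point often forces the curvature to vanish on a nearby open set; see \cite{NaganoOchiai,Frances2012,CapMelnick,MelnickNeusser}.

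Erickson~\cite{Erickson} went from curvature to holonomy. Let an automorphism $\alpha$ of a Cartan geometry of type $(G,H)$ have isotropy $a\in H$ at a fixed point. Suppose that $a$ \emph{ensnares} an open set $U\subseteq G/H$, which roughly means that its iterates contract both $U$ and a path joining the origin to $U$. Suppose also that $a^kga^{-k}\to e$ only when $g=e$. The main theorem of that paper \cite[Theorem~4.4]{Erickson} says that the region of the geometry corresponding to $U$ has trivial holonomy.

The proof there works with an arbitrary loop in the curved region. It must therefore transfer the contraction from the model to the derivatives of $\alpha^k$, and then pass to the limit in the developments of the shrinking loops. The second step rests on a topology for paths and a continuous dependence theorem, later refined in~\cite{EricksonMcKay}.

Our proof avoids both steps by comparing points instead of loops. Pair a point $u$ of the Cartan bundle with $g\in G$ when one and the same sequence $b_k\in H$ brings both $\alpha^k(u)b_k$ and $a^kgb_k$ back to their base points. The hypothesis on conjugation shows at once that $u$ has at most one partner $D(u)$. Partners move together along exponential curves, so $D$ is a developing map and the holonomy is trivial. This is Theorem~\ref{main}, which contains Erickson's theorem with its hypotheses unchanged.

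The same identity along exponential curves extends $D$ across sets of codimension two. In this way we recover the following results, which are Theorems A, B, and C of~\cite{Erickson}.

\begin{mainthm}\label{A}
Let $M$ be a connected almost c-projective manifold. If a nontrivial automorphism $\alpha$ fixes a point $x$ and $\alpha_{*x}=\mathrm{id}$, then $M$ is isomorphic to a dense open subset of $\mathbb{CP}^m$.
\end{mainthm}

\begin{mainthm}\label{B}
Let $M$ be a connected almost quaternionic manifold. If a nontrivial automorphism $\alpha$ fixes a point $x$ and $\alpha_{*x}=\mathrm{id}$, then $M$ is isomorphic to a dense open subset of $\mathbb{HP}^m$.
\end{mainthm}

\begin{mainthm}\label{C}
Let $M$ be a connected partially integrable almost CR manifold with nondegenerate Levi form of signature $(p,q)$. If a nontrivial automorphism $\alpha$ has a higher-order fixed point $x$, and the image of $\alpha_{*x}-\mathrm{id}$ contains no nonzero Levi-null vector, then $M$ is isomorphic to a dense open subset of the hyperquadric of signature $(p,q)$ in $\mathbb{CP}^{p+q+1}$.
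\end{mainthm}

In each case, it follows that a compact $M$ has such an automorphism exactly when it is isomorphic to the model. Section~\ref{prelim} fixes notation, Section~\ref{snare} proves the main theorem, and Section~\ref{apps} contains the applications.

Several ingredients come from earlier work. The sequences $(b_k)$ are the holonomy sequences of Frances~\cite{Frances2007}, called ballast sequences in~\cite{Erickson}. Lemma~\ref{ballast} follows the proof of \cite[Lemma~4.3]{Erickson}, with lengths controlled as in~\cite{Frances2012}. The extension step in Theorem~\ref{global} is a variant of Frances's results on removable sets, \cite[Theorem~1.8]{Frances2008} and~\cite{Frances2014}. We prove all of these in the form that we need. Our contribution is the pointwise construction of $D$ and its use in place of the arguments with loops and homotopies.

\section{Preliminaries}\label{prelim}

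The material in this section is standard; see \cite{Sharpe,CapSlovak}.

\subsection{Cartan geometries}
Let $H$ be a closed subgroup of a Lie group $G$, with $X:=G/H$ connected, and put $o:=eH$. A \emph{Cartan geometry} $(\sG,\omega)$ of type $(G,H)$ over $M$ is a principal $H$-bundle $\sG\to M$ with an $H$-equivariant $\fg$-valued one-form $\omega$ that trivializes $T\sG$ and reproduces the generators of the $H$-action. The model is $G\to X$ with its Maurer--Cartan form $\omega_G$. Both bundle projections are written $\pi$.

A \emph{geometric map} is a smooth $H$-equivariant map that preserves the one-forms. It induces a local diffeomorphism of the bases, denoted by the same letter, and over a connected base it is determined by its value at one point. If an automorphism $\alpha$ satisfies $\alpha(u_0)=u_0a$ with $a\in H$, then $a$ is its \emph{isotropy} at $u_0$, and $\alpha^k(u_0)=u_0a^k$ for all $k\in\mathbb Z$.

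For $u\in\sG$ and $Y\in\fg$, let $\exp_u(Y)$ be the image of $u$ under the time-one flow of $\omega^{-1}(Y)$, when this exists. The derivative of $\exp_u$ at $0$ is $\omega_u^{-1}$.

\subsection{Matching paths and holonomy}
Paths are piecewise smooth and defined on $[0,1]$, and $\star$ denotes concatenation. A path $\gamma$ in $\sG$ \emph{matches} a path $c$ in $G$ if $\omega(\dot\gamma)=\omega_G(\dot c)$. By uniqueness for ODEs, each of the two paths is determined by one of its own values together with the other path. When $c(0)=e$, we call $c=\gamma_G$ the \emph{development} of $\gamma$, and $\gamma$ the \emph{antidevelopment} of $c$ from $\gamma(0)$.

An inner product on $\fg$ gives Riemannian metrics on $\sG$ and $G$ through $\omega$ and $\omega_G$, and matching paths have equal length. We use two facts.
\begin{itemize}
\item[(P1)] If $\gamma$ matches $c$, then $\alpha(\gamma)\beta$ matches $gc\beta$ for every automorphism $\alpha$, every $g\in G$, and every path $\beta$ in $H$. This follows from $(\gamma\beta)^*\omega=\Ad_{\beta^{-1}}\gamma^*\omega+\beta^*\omega_H$.
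\item[(P2)] Given $u_0\in\sG$, every sufficiently short path from $e$ has an antidevelopment from $u_0$. Indeed, choose a compact ball of radius $r>0$ about $u_0$. For a path of length less than $r$, the solution of the ODE cannot leave this ball, so it exists on all of $[0,1]$.
\end{itemize}

For an $H$-invariant open set $\sU\subseteq\sG$ and $u\in\sU$, the \emph{holonomy group} $\Hol_u(\sU,\omega)$ consists of the elements $\gamma_G(1)h^{-1}$, where $h\in H$ and $\gamma$ is a path in $\sU$ from $u$ to $uh$. This group is trivial if there is a geometric map $D\colon\sU\to G$, because then
\[
\gamma_G(1)=D(u)^{-1}D(uh)=h.
\]

\section{Ensnaring isotropies}\label{snare}

Throughout this section, $\alpha$ is an automorphism of $(\sG,\omega)$ with isotropy $a$ at $u_0$.

\subsection{The condition on the isotropy}

\begin{Definition}[{\cite[Definition~4.2]{Erickson}}]\label{ensnare}
The element $a$ \emph{ensnares} an $a$-invariant connected open set $U\subseteq X$ if, as $k\to+\infty$,
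\begin{enumerate}
\item the derivatives $a^k_*$ converge locally uniformly on $TU$ to the zero vector at $o$;
\item for some path $\zeta$ from $o$ to a point of $U$ and some orientation-preserving reparametrizations $\tau_k$, the paths $a^k(\zeta\circ\tau_k)$ converge to the constant path $o$ to first order.
\end{enumerate}
\end{Definition}

Suppose that $a$ ensnares $U$, and fix a lift $\hat\zeta$ of $\zeta$ to $G$ starting at $e$. Call a path \emph{admissible} if it has the form $\hat\zeta\star\delta$, with $\delta$ a path in $\pi^{-1}(U)$. Fix also any Riemannian metric on $X$. The velocities of $\pi(\delta)$ lie in a compact subset of $TU$, and length does not depend on parametrization. Hence the two conditions give
\begin{equation}\label{shrink}
\operatorname{length}\bigl(a^k\pi(c)\bigr)\to0\qquad\text{for every admissible path }c.
\end{equation}
This is the only consequence of (1) and (2) that we use.

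\subsection{The developing map of the ensnared region}

\begin{Lemma}\label{ballast}
Every admissible path $c$ has an antidevelopment $c_\sG$ from $u_0$, and there are $b_k\in H$ such that
\[
\alpha^k\bigl(c_\sG(1)\bigr)b_k\to u_0\qquad\text{and}\qquad a^kc(1)b_k\to e.
\]
\end{Lemma}

\begin{proof}
Let $s$ be a smooth section of $G\to X$ near $o$, with bounded derivative and $s(o)=e$. The paths $a^k\pi(c)$ start at $o$. By \eqref{shrink}, their lifts $c_k:=s(a^k\pi(c))$ are defined for large $k$, start at $e$, and have lengths tending to $0$. By (P2), for large $k$ they have antidevelopments $\gamma_k$ from $u_0$, of the same lengths. Thus $\gamma_k(1)\to u_0$ and $c_k(1)\to e$.

Write $c_k=a^kc\beta_k$, where $\beta_k$ is a path in $H$ with $\beta_k(0)=a^{-k}$. The path $\alpha^{-k}(\gamma_k)\beta_k^{-1}$ starts at $u_0$, and it matches $c$ by (P1). It is therefore the antidevelopment $c_\sG$, whichever large $k$ is used. With $b_k:=\beta_k(1)$, the two sequences in the statement are $\gamma_k(1)$ and $c_k(1)$.
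\end{proof}

The \emph{ensnared region}, written $q_H^{-1}(U)_\sG$ in~\cite{Erickson}, is
\[
\sU:=\{c_\sG(1)h\mid c\text{ admissible},\ h\in H\}.
\]

\begin{Theorem}\label{main}
Let $\alpha$ be an automorphism of a Cartan geometry $(\sG,\omega)$ of type $(G,H)$ whose isotropy $a$ at $u_0$ ensnares $U\subseteq X$. Assume that, for $g\in G$,
\begin{equation}\label{hyp}
a^kga^{-k}\to e\ \text{ as }k\to+\infty\quad\Longrightarrow\quad g=e.
\end{equation}
Then $\sU$ is open, and
\[
D\colon\sU\to\pi^{-1}(U),\qquad c_\sG(1)h\mapsto c(1)h,
\]
is a well-defined geometric map. In particular, $\Hol_u(\sU,\omega)=\{e\}$ for every $u\in\sU$.
\end{Theorem}

\begin{proof}
\emph{The map is well defined.} Suppose that $u=c_\sG(1)h=c'_\sG(1)h'$, and put $g=c(1)h$ and $g'=c'(1)h'$. After multiplying the sequences of Lemma~\ref{ballast} on the left by $h^{-1}$ and $h'^{-1}$, we have $b_k,b'_k\in H$ with
\[
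\alpha^k(u)b_k\to u_0,\qquad \alpha^k(u)b'_k\to u_0,\qquad a^kgb_k\to e,\qquad a^kg'b'_k\to e.
\]
Read in a local trivialization of $\sG$, the first two limits say that $b_k^{-1}b'_k\to e$. The other two then give
\[
a^k(g'g^{-1})a^{-k}=(a^kg'b'_k)\,(b_k^{-1}b'_k)^{-1}\,(a^kgb_k)^{-1}\to e.
\]
By \eqref{hyp}, $g'=g$. So $D$ is well defined, and it is $H$-equivariant by its definition.

\emph{The map is geometric.} Let $u=c_\sG(1)h\in\sU$, and let $\eta$ be a path in $\pi^{-1}(U)$ starting at $D(u)$. Following $c$ by any initial segment of $\eta h^{-1}$ gives an admissible path, up to parametrization. Take the second half of $(c\star\eta h^{-1})_\sG$ and translate it by $h$. The result is a path $\gamma$ in $\sU$ that starts at $u$, matches $\eta$, and satisfies $D\circ\gamma=\eta$. For $\eta(t)=D(u)\exp(tY)$, this says that $\exp_u(Y)$ exists, lies in $\sU$, and satisfies
\begin{equation}\label{exp}
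D(\exp_uY)=D(u)\exp(Y)\qquad\text{whenever }D(u)\exp([0,1]Y)\subseteq\pi^{-1}(U).
\end{equation}
The condition holds for all small $Y$, and $\exp_u$ is a diffeomorphism near $0$. Hence $\sU$ is open and $D$ is smooth. Differentiating \eqref{exp} at $Y=0$ gives $D^*\omega_G=\omega$ at $u$.
\end{proof}

This completes the proof of Erickson's theorem. The path lifting seen in the proof also yields \cite[Corollary~4.5]{Erickson}, although our applications do not need it.

\begin{Corollary}
In the setting of Theorem~\ref{main}, $D\colon\pi(\sU)\to U$ is a covering map. If $U$ is simply connected, then $D\colon\sU\to\pi^{-1}(U)$ is a geometric isomorphism.
\end{Corollary}

\begin{proof}
The manifold $\pi(\sU)$ is connected by construction. Give $U$ a complete Riemannian metric and pull it back by $D$. Since paths lift through $D$, geodesics upstairs exist for all time. A local isometry from a complete manifold to a connected one is a covering map.
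\end{proof}

\section{Applications}\label{apps}

Call a subset of a manifold \emph{thin} if it is contained in a countable union of submanifolds of codimension at least two.

\subsection{A general embedding theorem}

\begin{Theorem}\label{global}
In the setting of Theorem~\ref{main}, suppose that $M$ is connected and $X\setminus U$ is thin. Then $D$ extends to a geometric embedding of $\sG$ onto a dense open subset of $G$.
\end{Theorem}

\begin{proof}
\emph{Extension.} Let $v\in\overline{\sU}$, and apply the inverse function theorem to $(u,Y)\mapsto(u,\exp_uY)$ at $(v,0)$. We obtain $u\in\sU$ and a ball $B\subseteq\fg$ about $0$ such that $\exp_u$ maps $B$ diffeomorphically onto an open neighborhood $V$ of $v$. We may take $B$ so small that $\exp|_B$ is also a diffeomorphism onto its image. The set
\[
S:=\{Y\in B\mid \pi(D(u)\exp Y)\notin U\}
\]
does not contain $0$, and it is thin, being the preimage of a thin set under a submersion. The cone $\mathbb RS$ therefore has measure zero, and \eqref{exp} applies to every $Y\in B\setminus\mathbb RS$. It follows that $\sU$ is dense in $V$, and that the smooth map
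\[
D_V\colon V\to G,\qquad \exp_uY\mapsto D(u)\exp(Y),
\]
agrees with $D$ on a dense subset of $V$. By continuity, they agree on all of $V\cap\sU$.

Thus the closed $H$-invariant set $\overline{\sU}$ is also open, and it equals $\sG$ because $M$ is connected. By density, the maps $D_V$ agree on overlaps and form a geometric map $D\colon\sG\to G$. Its image is open and contains the dense set $\pi^{-1}(U)$.

\emph{Injectivity.} For an admissible $c$, the paths $D\circ c_\sG$ and $c$ both match $c_\sG$ and have the same endpoint, so they coincide. Hence $D(u_0)=e$. The geometric maps $D\circ\alpha$ and $aD$ then agree at $u_0$, and so everywhere.

Now pass to the bases, and let $y,y'\in\pi(\sU)$ satisfy $D(y)=D(y')$. Then $D(\alpha^ky)=D(\alpha^ky')$ for all $k$. By Lemma~\ref{ballast}, both $\alpha^ky$ and $\alpha^ky'$ tend to $\pi(u_0)$, near which $D$ is injective. So $y=y'$.

Finally, if $D$ identified two distinct points of $M$, it would map disjoint neighborhoods of them diffeomorphically onto a common open set. Their intersections with $\pi(\sU)$ would have dense open images in that set, and these images would meet. This contradicts injectivity on $\pi(\sU)$.
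\end{proof}

\begin{Remark}
Theorem~5.2 of \cite{Erickson} assumes that $U=X\setminus\Fix(a)$, that $U$ is simply connected, and that paths can be homotoped off $\Fix(a)$. The last condition prevents the real-analytic set $\Fix(a)$ from having interior or being a hypersurface near any of its points. Its strata then have codimension at least two, so it is thin. That theorem is therefore a special case of Theorem~\ref{global}.
\end{Remark}

\subsection{Unipotent isotropy in projective models}
One computation covers all three geometries. Let $\mathbb K$ be $\mathbb C$ or $\mathbb H$, let $G$ be a closed subgroup of $\PGL_{\ell+1}\mathbb K$, and suppose that $X=G\cdot o$ is a closed submanifold of $\mathbb{KP}^\ell$.

\begin{Lemma}\label{unip}
Let $N\neq0$ be a nilpotent matrix representing an element of $\fg$, and suppose that its last nonzero power $N^d$ has image the line $o$. If $U:=\{[z]\in X\mid N^dz\neq0\}$ is nonempty and connected, then $a:=\exp N$ ensnares $U$ and satisfies \eqref{hyp}.
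\end{Lemma}

\begin{proof}
Each $\exp(tN)$ fixes $o$ and preserves $U$. The matrices $d!\,k^{-d}a^k$ converge to $N^d$, which induces the constant map $o$ on $U$. Since $(A,[z])\mapsto[Az]$ is smooth where $Az\neq0$, condition~(1) of Definition~\ref{ensnare} follows.

For condition (2), choose $[z]\in U$ and put
\[
\zeta(t):=\Bigl[\sum_{j=0}^d\frac{t^{d-j}}{j!}N^jz\Bigr].
\]
This is a smooth path with $\zeta(0)=o$ and $\zeta(t)=\exp(N/t)[z]\in U$ for $t>0$. Hence $a^k\zeta(t)=\zeta\bigl(\frac{t}{1+kt}\bigr)$. Taking $\tau_k(t)=\frac{t}{1+k(1-t)}$ gives $a^k\zeta(\tau_k(t))=\zeta\bigl(\frac{t}{1+k}\bigr)$, which tends to $o$ to first order.

If $a^kga^{-k}\to e$, then for large $k$ we can write $a^kga^{-k}=\exp Y_k$ with $Y_k\to0$. Injectivity of $\exp$ near $0$ gives $Y_{k+1}=\Ad_aY_k$ for large $k$. As $\Ad_a$ is unipotent, $Y_k$ is eventually a polynomial in $k$. It tends to $0$, so it vanishes, and $g=e$.
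\end{proof}

As in \cite{Erickson}, we identify each structure in Theorems \ref{A}--\ref{C}, together with its automorphisms, with its canonical Cartan geometry; see \cite{CEMN} and \cite[Sections 4.1.8 and 4.2.4]{CapSlovak}. In each case, $H$ is the parabolic subgroup stabilizing $o=[1:0:\dots:0]$. A nontrivial automorphism has isotropy $a\neq e$ at any fixed point, since $M$ is connected.

\subsection{Proof of Theorems \ref{A} and \ref{B}}
Here $G=\PGL_{m+1}\mathbb K$ and $X=\mathbb{KP}^m$. The condition $\alpha_{*x}=\mathrm{id}$ says that $a$ acts trivially on $T_oX$, so that
\[
a=\exp N,\qquad N=\begin{pmatrix}0&\xi\\0&0\end{pmatrix},
\]
for a nonzero row vector $\xi$. Thus $d=1$, the image of $N$ is $o$, and $U\cong\mathbb K^m$ is the complement of a projective hyperplane, which has real codimension $2$ or $4$. Lemma~\ref{unip} and Theorem~\ref{global} give the embedding. \qed

\subsection{Proof of Theorem \ref{C}}
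Put $n=p+q\geq1$, and let $I$ be the diagonal matrix with $p$ entries $1$ and $q$ entries $-1$. Here $G=\PU(p+1,q+1)$ and
\[
X=\bigl\{[z_0:w:z_{n+1}]\mid w\in\mathbb C^n,\ 2\operatorname{Re}(\bar z_0z_{n+1})+w^*Iw=0\bigr\}.
\]
At a higher-order fixed point the isotropy is
\[
a=\exp N,\qquad N=\begin{pmatrix}0&\xi&\mathrm{i}s\\0&0&-I\xi^*\\0&0&0\end{pmatrix}\neq0,
\]
with $\xi$ a row vector and $s\in\mathbb R$. The image of $\alpha_{*x}-\mathrm{id}$ corresponds to the real span of $\mathrm{i}I\xi^*$ in the contact hyperplane $\mathbb C^n$. The hypothesis therefore says that $\xi=0$ or $\xi I\xi^*\neq0$.

In the first case $d=1$, and in the second $d=2$. In both, the only nonzero entry of $N^d$ is the upper right one. So $N^d$ has image $o$, and $U=\{z_{n+1}\neq0\}\cong\mathbb C^n\times\mathbb R$. The complement of $U$ is the cone
\[
C=\{[z_0:w:0]\mid w^*Iw=0\}.
\]
It is the union of $\{o\}$ and a possibly empty manifold of dimension $2n-1$, while $\dim X=2n+1$. Hence $C$ is thin, and Lemma~\ref{unip} and Theorem~\ref{global} again give the embedding. \qed

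\begin{Remark}
In \cite[Section~5.4]{Erickson}, the ensnared set is taken to be $X\setminus\Fix(a)$. This equals our $U$ unless $pq\neq0$ and $\xi\neq0$. In that case it contains points of $C$, where the convergence $a^k\to o$ is not locally uniform, so the smaller set is needed. To see this, choose $y\in U$. Since $a^{-k}y\to o$, there are $g_k\to e$ in $G$ with $g_ko=a^{-k}y$. For $y'\in C=X\cap o^\perp$, we have $g_ky'\to y'$, while $a^kg_ky'$ stays in the closed set $X\cap y^\perp$, which does not contain $o$.
\end{Remark}

\end{document}
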